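# On immediate blowup in the Cluster-cluster model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cluster-cluster model on $\mathbb Z^d$, $d\ge2$, started from independent particles of arbitrary density $p\in(0,1]$, where a cluster $\mathscr C$ attempts to move at rate $|\mathscr C|^{-\alpha}$. For $\alpha\ge-1$ we construct the process up to a positive time, with exponential tails for the cluster size. This disproves a conjecture of Berger, Procaccia, Schmid and Sharon. The value $-1$ is sharp for this conclusion at every density: for $\alpha<-1$ the tails are not exponential at any positive time. For $\alpha<-1-1/d$ we show that blowup is immediate at every density.

## 1. Introduction

Cluster-cluster aggregation goes back to Meakin [11], and is the standard model for a colloid in which all aggregates diffuse and stick. Its mathematical study was begun by Berger, Procaccia and Sharon [1], who treated dimension one. For $d\ge2$ the model is the following.

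1. At time $0$ each site of $\mathbb Z^d$ holds a particle with probability $p$, independently. There are no edges, so every particle is a cluster.
2. A cluster $\mathscr C$ rings at rate $|\mathscr C|^{-\alpha}$, and then picks a uniform unit vector.
3. If no other particle is in the way, the cluster is translated by this vector. Otherwise it stays in place and opens a uniformly chosen edge among those leading to a blocking particle, so that two clusters merge.

When $\alpha<0$ the rates are unbounded, and the infinite system need not exist on any time interval. This is called *immediate blowup*. In this paper we locate its threshold between $-1-1/d$ and $-1$, for every $d\ge2$ and every $p$.

## 2. Results and Open Problems

Throughout, $d\ge2$ and $p\in(0,1]$. We write $\mathscr C_0(t)$ for the cluster of the particle that started at $0$, which is empty if there is no such particle. An *invariant solution* is a translation invariant version of the process in which all clusters are finite. The precise definition is in Section 3.

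The first result is existence for a positive time.

**Theorem 1.** *There are $t_0,c>0$, depending only on $d$ and $p$, such that for every $\alpha\ge-1$ there is an invariant solution on $[0,t_0]$ with*
$$\mathbb P(|\mathscr C_0(t_0)|\ge n)\le e^{-cn},\qquad n\ge2 .$$
*It is the almost sure local limit of the systems in which only the clocks of a finite box run.*

The second result shows that the condition on $\alpha$ cannot be relaxed.

**Theorem 2.** *Let $\alpha<-1$ and $t,\varepsilon>0$. Every invariant solution on $[0,t]$ satisfies, for all large $n$,*
$$\mathbb P(|\mathscr C_0(t)|\ge n)\ge \exp\big(-n^{\frac{2}{1-\alpha}+\varepsilon}\big).$$

Note that $2/(1-\alpha)<1$. The third result is immediate blowup.

**Theorem 3.** *Let $\alpha<-1-1/d$. Then there is no invariant solution on $[0,t]$ for any $t>0$.*

The closest earlier work is by Berger, Procaccia, Schmid and Sharon [2], who allow stationary ergodic initial configurations. They prove that clusters stay finite when $\alpha\ge0$. For $p<1$ they prove blowup in finite time when $\alpha<-1-2/d$, without showing that it is immediate. For $p=1$ they prove immediate blowup when $\alpha<-1$, and blowup in finite time when $\alpha=-1$ [2, Theorem 2]. They also show that for every $\alpha<0$ some ergodic start blows up immediately, so Theorem 1 depends on the initial law.

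For the independent start, [2, Open Problem 1] conjectures that blowup is immediate below some threshold $\alpha_*>-1$. Combining the theorems above with [2, Theorem 2] gives the following.

**Corollary 2.1.** *The conjecture $\alpha_*>-1$ is false for every $d\ge2$ and every $p$. An invariant solution with exponential tails exists for a positive time if and only if $\alpha\ge-1$. For $p=1$, blowup is immediate if and only if $\alpha<-1$, and at $\alpha=-1$ it happens at a positive finite time.*

In [1, Open Problems 2 and 3] the value $-1$ was proposed as the critical value for blowup. Our results show that a transition takes place exactly there, but they do not settle those two problems. Theorem 1 concerns short times only, and for $p<1$ a window of width $1/d$ remains in which Theorem 2 falls short of blowup.

**Open Problem 1.** Show that blowup is immediate for $p<1$ and $-1-1/d\le\alpha<-1$.

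**Open Problem 2.** For which $\alpha\in[-1,0)$ does the solution of Theorem 1 extend to all times?

The mean field counterpart of immediate blowup is instantaneous gelation, studied by van Dongen [12], Carr and da Costa [4] and Jeon [7]. The plan of the proof of Theorem 3 comes from [4, 12]: the absence of blowup forces an upper bound on the tails, which contradicts a lower bound. The spatial difficulty is that a large cluster may empty its surroundings and then move for a long time without meeting anything. We control this with a Green function of pair distances, a device related to the one of Hammond and Rezakhanlou [6]. The counting step in the proof of Theorem 1 is borrowed from the theory of greedy lattice animals [5].

## 3. Definitions and notations

Put $\beta=-\alpha$ and $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$, and let $\|\cdot\|$ be the sup norm. A *box of side $r$* is a translate of $\{0,\dots,r-1\}^d$. Constants $c,C$ may change from line to line, and depend only on $d,p,\alpha$ and fixed exponents.

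Let $(\omega_x)$ be i.i.d. Bernoulli$(p)$. If $\omega_x=1$, a particle with *label* $x$ starts at $x$. Its position is $X_x(t)$, and $\mathscr C_x(t)$ is the set of labels in its cluster.

We use the usual Poisson representation of the dynamics. Each site $x$ has an independent *clock* $\Pi_x$, a unit intensity Poisson process of points $(t,u)\in[0,\infty)^2$. Each point is marked, independently, by a uniform unit vector $e$ and a uniformly random order of $\mathbb Z^d$. The point is a *ring* of $\mathscr C_x$ if $\omega_x=1$ and $u\le|\mathscr C_x(t-)|^{\beta-1}$. Thus a cluster of size $k$ rings at rate $k^\beta$.

At a ring, let $V$ be the set of sites occupied by the cluster. The sites of $(V+e)\setminus V$ are *inspected* in the given order until an occupied site $y$ is found. The edge $\{y-e,y\}$ is then opened, and we say that the cluster *hits* the particle at $y$. If no such site exists, the cluster *moves* by $e$.

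A *solution* on $[0,T]$ is a càdlàg process that evolves by these rules only, and whose clusters are all a.s. finite at time $T$. It must be adapted to a filtration $(\mathcal F_t)$ for which $\omega$ is $\mathcal F_0$-measurable and the clocks are $(\mathcal F_t)$-Poisson processes. It is *invariant* if its joint law with $\omega$ and the clocks is translation invariant. We assume neither uniqueness nor any moment bound.

A particle is *intact* as long as it has neither rung nor been hit. It is then a singleton at its initial site $y$. It can only be hit by a cluster that occupies some $y-e$ and rings in direction $e$. Hence, for $k\ge2$,
$$\text{rings of clusters of size less than $k$ end its intactness at rate at most }1+k^\beta\le2k^\beta. \tag{1}$$

We use three standard facts.

* A counting process with intensity at most $\lambda$ on $[0,T]$ is dominated by a Poisson$(\lambda T)$ variable. See [3] for intensities and changes of measure.
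* The mass transport principle [10]: if $f(x,y)\ge0$ has a law invariant under joint translations, then $\sum_y\mathbb Ef(0,y)=\sum_x\mathbb Ef(x,0)$.
* The entropy inequality: for every event $A$,
$$\mathbb Q(A)\log\frac1{\mathbb P(A)}\le \operatorname{Ent}(\mathbb Q\,|\,\mathbb P)+\log2. \tag{2}$$

## 4. $\alpha\ge-1$

The idea is to reveal $\omega$ only where it is inspected. An inspection stops at the first occupied site, so a ring reveals a geometric number of new sites however large the cluster is. A large connected revealed set therefore needs many rings. This is unlikely at a small time.

**Proof of Theorem 1.** Fix $t\le1$. Since $\beta\le1$, only points with $u\le1$ can be rings. Let $N_x$ be the number of points of $\Pi_x$ in $[0,t]\times[0,1]$, and call $x$ *active* if $N_x\ge1$.

For finite $\Lambda$, let $\mathscr A^\Lambda$ be the system with all the particles but only the clocks $\Pi_x$, $x\in\Lambda$. It has finitely many rings. Let $D^\Lambda$ consist of the active sites of $\Lambda$ and all sites inspected by time $t$. Consider a cluster that is not an intact particle. By induction over the rings, the sites ever occupied by its particles, together with the sites inspected at their rings, form a connected subset of $D^\Lambda$.

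Condition on the clocks. Reveal $\omega$ at the active sites of $\Lambda$, run $\mathscr A^\Lambda$, and reveal each further $\omega_y$ when $y$ is first inspected. An unrevealed site is still in its initial state, and the evolution so far is determined by the revealed values. So, given the past, the number of sites newly revealed at a clock point is dominated by a variable $\xi$ with $\mathbb P(\xi>k)=(1-p)^k$.

Fix $\theta>0$ with $\mathbb Ee^{\theta\xi}\le2$. In particular $e^\theta\le2$. For active $x\in\Lambda$, let $Y^\Lambda_x$ be one plus the number of sites newly revealed at the points of $\Pi_x$. Set $Y_x^\Lambda=0$ for all other $x$. Then for every finite $B$,
$$\mathbb E\Big[\exp\Big(\theta\sum_{x\in B}Y_x^\Lambda\Big)\,\Big|\,\text{clocks}\Big]\le\prod_{x\in B}2^{1+N_x}. \tag{3}$$

Take two finite sets $\Lambda,\Lambda'$, and let $S$ be the connected component of $0$ in $D^\Lambda\cup D^{\Lambda'}$. Suppose that $S$ is nonempty. List its active sites $x_1,\dots,x_j$ in the order of a depth first tour of a spanning tree of $S$, started at $x_0=0$. Every site of $S$ is active or was revealed by the clock of an active site of $S$. Hence $j\ge1$,
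$$|S|\le\sum_{i=1}^j\big(Y^\Lambda_{x_i}+Y^{\Lambda'}_{x_i}\big),\qquad\text{and}\qquad\sum_{i=1}^j|x_i-x_{i-1}|_1\le2|S|.$$
It follows that
$$e^{\theta|S|/4}\le\prod_{i=1}^j\mathbf 1_{\{N_{x_i}\ge1\}}\exp\Big(\tfrac\theta2\big(Y^\Lambda_{x_i}+Y^{\Lambda'}_{x_i}\big)-\tfrac\theta8|x_i-x_{i-1}|_1\Big).$$

Sum the right side over all $j$ and all sequences of distinct sites. Apply the Cauchy–Schwarz inequality given the clocks, then (3), and note that $\mathbb E[2^{1+N_x};N_x\ge1]=4\sinh t\le5t$. With $K=\sum_ze^{-\theta|z|_1/8}$ and $t=t_0:=1/(10K)$ we obtain
$$\mathbb E\big[e^{\theta|S|/4};\,S\ne\emptyset\big]\le\sum_{j\ge1}(5t_0K)^j=1. \tag{4}$$
The same bound holds for the component of any other site.

In both systems, particles with labels in $S$ inspect only sites of $S$, and other particles never inspect $S$. So the two systems agree on $S$ during $[0,t_0]$ whenever $S\subset\Lambda\cap\Lambda'$. If $S$ is empty, the origin is unchanged in both.

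Take $\Lambda=\Lambda_L$ and $\Lambda'=\Lambda_{L+1}$. By (4) and the Borel–Cantelli lemma, the history of every site and of every particle's cluster is a.s. eventually constant in $L$. Each ring involves finitely many sites, so the limit is a solution. Taking $\Lambda'=\Lambda_L+z$ instead shows that the limit commutes with translations, so it is invariant.

Finally, in $\mathscr A^\Lambda$ a cluster $\mathscr C_0$ of size at least two is contained in $S$. The tail bound with $c=\theta/4$ follows from (4) by passing to the limit. $\square$

## 5. $\alpha<-1$

In this section and the next, $\beta>1$ and an invariant solution on some time interval is given. We fix $a\in(0,1)$, to be chosen later, and let the integer $M$ tend to infinity. Put
$$T=M^{-a},\qquad R=M^{5\beta^2},\qquad F(t)=\mathbb P(|\mathscr C_0(t)|\ge M).$$
For large $M$ the solution is defined on $[0,T]$, and we only consider such times.

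### 5.1. Seeds

Fix an integer $m$ with $a(m-1)\ge5\beta^2d+1$. It does not depend on $M$. We use the following terms.

* A cluster is *small* if its size is less than $m$.
* A particle is *spoiled* if a ring of a small cluster, possibly its own, ended its intactness.
* A *low point at $x$* is a point of $\Pi_x$ in $[0,T]\times[0,m^{\beta-1}]$. Every ring of a small cluster is a low point.
* A *seed* is a set of $m-1$ low points whose sites form a set of diameter at most $6m^2$.

Seeds depend on the clocks alone, which is how we get independence in an arbitrary solution. Let $G$ be the event that every particle $z$ makes at most $(R+\|z\|)/10$ moves while its cluster has size at most $2M^{4\beta}$.

**Lemma 1.** *The following hold for large $M$.*

1. *Every cluster of size at least $m$ has a seed at its labels.*
2. *The probability that there are $q$ pairwise disjoint seeds in $\Lambda_{2R}$ is at most $(C/M)^q$.*
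3. *$\mathbb P(G^c)\le e^{-M}$. On $G$, a cluster of size at most $M$ with a label in $\Lambda_R$ has all its labels in $\Lambda_{2R}$.*

**Proof.** (1) In the history of the cluster there is a cluster of size between $m$ and $2m$ that was formed from two small ones. It was built by at least $m-1$ hits, each of which is a low point at one of its labels. If a single one of these labels has $m-1$ low points, we are done. Otherwise they have at most $2m^2$ low points in total, so each particle made at most $2m^2$ moves before this cluster was formed. Its labels then have diameter at most $2m+4m^2\le6m^2$.

(2) The expected number of seeds in $\Lambda_{2R}$ is at most $CR^dT^{m-1}\le C/M$. By the multivariate Mecke formula [8], the expected number of ordered $q$-tuples of disjoint seeds is the $q$-th power of this expectation.

(3) The number of moves in question is dominated by a Poisson variable of mean $(2M^{4\beta})^\beta=o(R)$. Hence $\mathbb P(G^c)\le\sum_ze^{-(R+\|z\|)/10}\le e^{-M}$. If $y\in\Lambda_R$ and $z$ are labels of one cluster of size at most $M$, then on $G$
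$$\|z\|\le R+M+\tfrac{2R}{10}+\tfrac{R+\|z\|}{10},$$
which gives $\|z\|\le2R$. $\square$

### 5.2. Planting a cluster

To bound $F$ from below we force a segment to form at the origin, and then follow it in an almost frozen environment.

Fix $b\in(0,1)$, and put $n_0=\lceil M^b\rceil$ and $T'=R^{-d}M^{-\beta}=o(T)$. Let $E\in\mathcal F_{T'}$ be the event that:

* $\omega=1$ on $\{0,e_1,\dots,(n_0-1)e_1\}$;
* in $[0,T']\times[0,M^{\beta-1}]$ the clock $\Pi_0$ has exactly $n_0-1$ points, all with $u\le1$ and direction $e_1$;
* the other clocks of $\Lambda_{2R}$ have no points in this rectangle.

Then
$$\mathbb P(E)\ge\exp(-Cn_0\log M). \tag{5}$$

Below, $\mathbb Q$ is either $\mathbb P(\cdot\,|\,E)$, or is obtained from it by predictably changing the law of the directions of a bounded number of rings after $T'$. For each such ring, the density of the new law is required to lie in $[1/2,2]$. Such a change leaves the intensities, and hence the law, of the unmarked clocks unchanged. It at most doubles the rate in (1).

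Let $\zeta$ be the first time at which a cluster of size at least $M$ has a label in $\Lambda_R$. By invariance,
$$\mathbb P(\zeta\le T/2)\le|\Lambda_R|\,F(T/2). \tag{6}$$
Put $\ell=\lceil(\log M)^{2/3}\rceil$. Let $\rho$ be the first time $t\ge T'$ at which $t\ge\zeta$ or one of the following holds:

* (a) $|\mathscr C_0(t)|<n_0$ or $X_0(t)\notin\Lambda_{R/2}$;
* (b) a cluster other than $\mathscr C_0(t)$, of size at least $m$, has a label in $\Lambda_R$;
* (c) some box of side $\ell$ in $\Lambda_R$ contains fewer than $p\ell^d/2$ labels of particles that are intact or belong to $\mathscr C_0(t)$.

**Lemma 2.** *If $\operatorname{Ent}(\mathbb Q\,|\,\mathbb P)=o(M)$, then $\mathbb Q(\rho\le T,\ \rho<\zeta)\to0$.*

**Proof.** By (2) and Lemma 1(3), $\mathbb Q(G)\to1$. We work on $G\cap\{\zeta>T'\}$, at times before $\zeta$. A cluster that has a label in $\Lambda_R$, or hits such a cluster, then has size less than $M$ and all its labels in $\Lambda_{2R}$. So up to time $T'$ only the $n_0-1$ forced rings affect labels in $\Lambda_R$. Therefore $\mathscr C_0(T')$ is the segment, and every other particle with label in $\Lambda_R$ is intact at time $T'$. Together with $G$, this excludes (a).

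By Lemma 1, (b) requires a seed in $\Lambda_{2R}\setminus\{0\}$. Conditioning on $E$ only removes points from these clocks, so this has probability at most $C/M$.

If (b) has not occurred, a particle with label in $\Lambda_R$ that is neither intact nor in $\mathscr C_0$ was spoiled after $T'$. A given box of side $\ell$ starts with at least $3p\ell^d/4$ particles, except with probability $e^{-c\ell^d}$. By (1), the number of them spoiled after $T'$ is dominated by a Poisson$(4m^\beta T\ell^d)$ variable, which exceeds $p\ell^d/4$ with probability at most $e^{-c\ell^d}$. There are at most $M^C$ boxes and $\ell^d\ge(\log M)^{4/3}$, so a union bound excludes (c). $\square$

### 5.3. Lower bound

The idea is to give the planted cluster a slight drift. It rings many more than $M$ times, so a drift of sublinear entropy cost carries it a distance much larger than $M$. Along the way it has to collect $M$ particles.

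**Proof of Theorem 2.** Take $b=2/(1+\beta)$, so that $\beta b=2-b$. Let $a>0$ be so small that $6a<\min\{\varepsilon,1-b\}$. Put
$$k=\lfloor n_0^\beta T/8\rfloor\asymp M^{2-b-a},\qquad f=M^{1+2a}/k=o(1).$$
Let $\mathbb Q$ be obtained from $\mathbb P(\cdot\,|\,E)$ by giving the first $k$ rings of $\mathscr C_0$ in $(T',T]$ the directions $\pm e_1$ with probabilities $(1\pm f)/(2d)$. The other directions keep probability $1/(2d)$. By (5),
$$\operatorname{Ent}(\mathbb Q\,|\,\mathbb P)\le Cn_0\log M+Cf^2k\le CM^{b+5a}=o(M).$$

We claim that $\mathbb Q(\rho>T/2)\to0$. During $[T',\rho)$ the cluster $\mathscr C_0$ rings at rate at least $n_0^\beta$. So on $\{\rho>T/2\}$, up to an event of probability $o(1)$, it rings $k$ times in $(T',T/2]$. The first coordinates of $k$ biased directions have a sum with mean $M^{1+2a}/d$ and variance at most $k=o(M^2)$. Fewer than $M$ of these rings are hits.

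Let $J=\lceil M^{1+a}\rceil$, and let $\sigma_j$ be the first time at which the first coordinate of $X_0$ equals $2d\ell j$. By the above, it suffices to show that
$$\mathbb Q(\sigma_{J+1}<\rho\wedge T)\to0.$$
On this event the boxes $B_j=X_0(\sigma_j)+\{0,\dots,\ell-1\}^d$, $1\le j\le J$, are disjoint and lie in $\Lambda_R$. Condition (c) has not occurred and $|\mathscr C_0|<M$. So for at least $J-M$ indices $j$ the box $B_j$ contains an intact particle $y$ at time $\sigma_j$.

At each such time we start a trial. Choose a shortest path from $X_0(\sigma_j)$ to $y$, which has length at most $d\ell$. The trial *succeeds* if $\mathscr C_0$ grows, or time $\rho\wedge T$ is reached, before $X_0$ makes a move other than the next step of the path and before $y$ is spoiled.

Before $\rho$, the particle $y$ stays intact unless it is spoiled or hit by $\mathscr C_0$, so following the path leads to success. The next step of the path is attempted at rate at least $|\mathscr C_0|^\beta/(4d)$. The rings of $\mathscr C_0$ and the spoiling of $y$ have total rate at most $|\mathscr C_0|^\beta+4m^\beta\le2|\mathscr C_0|^\beta$. So, given $\mathcal F_{\sigma_j}$, the trial succeeds with probability at least $(8d)^{-d\ell}=M^{-o(1)}$. It is over before $\sigma_{j+1}$.

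By comparison with a binomial variable, the probability of making $J-M$ trials with fewer than $M$ successes tends to $0$. But $M$ successes before $\rho\wedge T$ would give $|\mathscr C_0|\ge M$. This proves the claim.

By Lemma 2, $\mathbb Q(\zeta\le T/2)\to1$. Now (2) and (6) give $F(T/2)\ge\exp(-M^{b+6a})$ for large $M$. The theorem follows, because $F$ is nondecreasing and $T\to0$. $\square$

## 6. $\alpha<-1-1/d$

We keep the notation of Section 5, with
$$\kappa=\min\Big\{\frac{\beta-1-1/d}{3},\ \frac1{20}\Big\},\qquad a=\frac{\kappa^2}8,\qquad b=\frac\kappa4 .$$
We will prove that for large $M$,
$$\exp(-CM^{\kappa/4}\log M)\le F(T/2)\le\exp(-M^{\kappa/2}). \tag{7}$$
These bounds are incompatible, so they prove Theorem 3.

The exponent has a simple origin. A cluster of size $n$ can empty a region of width about $s=n^{1/d}$. A random walk confined to such a region is blocked about once every $s$ steps. So the cluster should double within $ns$ rings, that is, in time $n^{1+1/d-\beta}$.

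### 6.1. A potential estimate

A particle is at *level $n$* if its cluster has size in $[n,2n)$. All levels below are at least $n_0$, and so are large. Let $s=s_n$ be the smallest power of two with $s\ge n^{1/d+\kappa}$. Then $s\le n$, and since $\beta-2/d>1/2$,
$$n^{1-\beta}s\le2n^{-2\kappa},\qquad n^{\kappa+1/4-\beta}s^2\le4n^{-1/10}. \tag{8}$$

Let $q_j$ be the $j$-step law of lazy simple random walk, and put
$$\varphi=\sum_{0\le j<s^2}q_j,\qquad\psi=q_{s^2},\qquad\nabla_e\varphi(z)=\varphi(z+e)-\varphi(z).$$
The function $\varphi$ is even and supported in $\Lambda_{s^2}$. By telescoping,
$$\frac1{2d}\sum_e\nabla_e\varphi(z)=2\psi(z),\qquad z\ne0. \tag{9}$$
The standard bounds $\|q_j\|_\infty\le C(j+1)^{-d/2}$ and $\|\nabla_eq_j\|_1\le C(j+1)^{-1/2}$, together with the local limit theorem [9], give
$$\|\varphi\|_1=s^2,\qquad\|\varphi\|_\infty\le C\log s,\qquad\|\nabla_e\varphi\|_1\le Cs,\qquad\psi\ge cs^{-d}\text{ on }\Lambda_s. \tag{10}$$

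Define two local densities seen from particle $x$:
$$H_x(t)=\sum_{y\text{ intact}}\psi(X_x(t)-y),\qquad H'_x(t)=\sum_{y\text{ at level }n,\ y\notin\mathscr C_x(t)}\psi(X_x(t)-X_y(t)).$$
Let $t_y$ be the time at which $y$ ceases to be intact.

**Lemma 3.** *Let $\sigma\le\tau\le T$ be stopping times such that particle $0$ is at level $n$ throughout $[\sigma,\tau)$. Then*
$$n^\beta\,\mathbb E\int_\sigma^\tau H_0(v)\,dv\le Cns\,\mathbb P(\sigma<\tau)+\mathbb EL,\qquad\text{where }L=\sum_{y:\ \sigma<t_y<\tau}\varphi(X_0(t_y)-y).$$
*If $\sigma\ge T'$, the same holds under $\mathbb P(\cdot\,|\,E)$.*

**Proof.** Fix $y$ intact at time $\sigma$. Sum $\nabla_e\varphi(X_0(v-)-y)$ over the rings of $\mathscr C_0$ at times $v\in(\sigma,\tau\wedge t_y]$, where $e$ is the direction of the ring. Since $X_0\ne y$ while $y$ is intact, (9) shows that this sum has expectation
$$\mathbb E\int_\sigma^{\tau\wedge t_y}2|\mathscr C_0(v)|^\beta\,\psi(X_0(v)-y)\,dv .$$
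The terms coming from moves telescope, and their total is at most $\varphi(X_0(\tau\wedge t_y)-y)$. We bound the terms coming from hits by their absolute values.

Now sum over $y$. The cluster makes at most $n$ hits in $(\sigma,\tau]$, and each contributes at most $Cs$. The end terms with $t_y\ge\tau$ add up to at most $s^2\le ns$. The remaining end terms add up to $L$. $\square$

**Lemma 4.** *For $n\ge M$ and $t\le T$,*
$$n^\beta\,\mathbb E\int_0^t\mathbf 1_{\{0\text{ at level }n\}}H_0'(v)\,dv\le Cns\,F(t).$$

**Proof.** Let $\tau_x$ be the minimum of $t$ and the first time at which $|\mathscr C_x|\ge2n$. The times before $t$ at which $x$ and $y$ are at level $n$ in different clusters form an interval $[\sigma_{xy},\tau_{xy})$. If it is nonempty, then $\tau_{xy}=\tau_x\wedge\tau_y$, because a merger of the two clusters takes both out of level $n$. In that case put
$$g(x,y)=\varphi(X_x(\tau_x)-X_y(\tau_x))\,\mathbf 1_{\{\tau_{xy}=\tau_x\}}+\sum_{\text{hits by }\mathscr C_x\text{ in }(\sigma_{xy},\tau_{xy}]}|\nabla_e\varphi(X_x-X_y)|,$$
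and otherwise put $g(x,y)=0$.

Repeat the argument of Lemma 3 for $\varphi(X_0-X_y)$, using the rings of both clusters. It gives
$$n^\beta\,\mathbb E\int_{\sigma_{0y}}^{\tau_{0y}}\psi(X_0-X_y)\,dv\le\mathbb Eg(0,y)+\mathbb Eg(y,0).$$
Distinct particles have distinct positions, so (10) gives $\sum_yg(0,y)\le Cns\,\mathbf 1_{\{|\mathscr C_0(t)|\ge M\}}$. By mass transport, $\sum_yg(y,0)$ has the same expectation as $\sum_yg(0,y)$. $\square$

### 6.2. Lower bound

Here the planted cluster grows without any drift. Take $\mathbb Q=\mathbb P(\cdot\,|\,E)$. For $n=2^jn_0<M$, let $[\sigma,\tau)$ be the part of $[T',\rho\wedge T)$ that particle $0$ spends at level $n$.

During this interval, a box of side $s$ containing $X_0$ lies in $\Lambda_R$. Since (c) has not occurred, it holds at least
$$\lfloor s/\ell\rfloor^d\,p\ell^d/2-2n\ge ps^d/4$$
intact particles. Therefore $H_0\ge c$.

Every $y$ contributing to $L$ lies in $\Lambda_R$. Since (b) has not occurred, it was hit by $\mathscr C_0$ or spoiled. By (1) and (10),
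$$\mathbb E_{\mathbb Q}L\le Cn\log s+2m^\beta s^2\,\mathbb E_{\mathbb Q}[\tau-\sigma].$$
As $s^2=o(n^\beta)$, Lemma 3 and (8) give $\mathbb E_{\mathbb Q}[\tau-\sigma]\le Cn^{-2\kappa}$.

These intervals cover $[T',\rho\wedge T)$, so
$$\mathbb E_{\mathbb Q}[\rho\wedge T]\le T'+Cn_0^{-2\kappa}=o(T).$$
Thus $\mathbb Q(\rho\le T/2)\to1$, and Lemma 2 gives $\mathbb Q(\zeta\le T/2)\to1$. The first inequality in (7) follows from (5) and (6).

### 6.3. Upper bound

The idea is that regions with few intact particles have density at most a constant times $F(t)$, up to a tiny error. A large cluster outside these regions hits intact particles. Large clusters that crowd inside them hit each other. So mass passes through all levels above $M$ very quickly. As no mass reaches infinity, $F$ must grow at a very large exponential rate, and so it must have been very small a moment earlier.

Fix $t\le T$ and $n=2^jM$. Put
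$$\eta=e^{-M^\kappa},\qquad\bar F=F(t)+\eta,\qquad\Theta_n=\int_0^t\mathbb P(0\text{ is at level $n$ at time }v)\,dv .$$

**Step 1: clusters of intermediate size.** The *block* of a particle is its last cluster of size at most $M$ up to time $T$. The blocks partition the particles. Call a particle *medium* if its block has size at least $m$. A particle that is not intact at time $t$ is spoiled, or medium, or in a cluster of size at least $M$ at time $t$.

Let $G'$ be the event that $G$ holds and that there are fewer than $M^\kappa$ pairwise disjoint seeds in $\Lambda_{2R}$. By Lemma 1, $\mathbb P(G'^c)\le\eta^4$, and on $G'$ at most $M^{1+\kappa}$ medium particles have labels in $\Lambda_R$.

**Step 2: voids.** Let $r=s_M$, so that $r^d\ge M^{1+2\kappa}$. Call a box of side $r$ *poor* if it has fewer than $pr^d/2$ intact particles at time $t$. By invariance, we may estimate the probability of this for a box in $\Lambda_R$.

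Outside an event of probability at most $\eta$, the box starts with at least $7pr^d/8$ particles, of which at most $pr^d/8$ are spoiled and at most $pr^d/8$ are medium. This follows from binomial and Poisson tail bounds, (1), and Step 1. By Markov's inequality, the probability that at least $pr^d/8$ of its labels are in clusters of size at least $M$ is at most $8F(t)/p$. So the box is poor with probability at most $C\bar F$.

Call a box of side $s=s_n$ *void* if it has fewer than $ps^d/4$ intact particles at time $t$. It is tiled by boxes of side $r$, and if it is void then at least half of them are poor. By Markov's inequality again,
$$\mathbb P(\text{a given box of side $s$ is void})\le C\bar F. \tag{11}$$

**Step 3: few particles see a low density.** Let $B$ be a box of side $s$, and let $x$ be at level $n$ and positioned in $B$ at a time $v\le t$. If $B$ is not void, then $H_x(v)\ge c$. If $B$ holds at least $n^{-\kappa}s^d\ge4n$ particles at level $n$, then at least half of them are outside $\mathscr C_x$, and $H'_x(v)\ge cn^{-\kappa}$.

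So for a suitable $c_1>0$, the number of particles at level $n$ in $B$ with $H_x+H_x'<c_1n^{-\kappa}$ is at most $n^{-\kappa}s^d\,\mathbf 1_{\{B\text{ void}\}}$. Apply mass transport from labels to positions. By (11), particle $0$ is such a particle at time $v$ with probability at most $Cn^{-\kappa}\bar F$. Therefore
$$\Theta_n\le Cn^\kappa\,\mathbb E\int_0^t\mathbf 1_{\{0\text{ at level }n\}}(H_0+H_0')\,dv+Cn^{-\kappa}\bar F .$$
Apply Lemma 4, and Lemma 3 with $[\sigma,\tau)$ the part of $[0,t)$ spent at level $n$. We get
$$\Theta_n\le Cn^{\kappa-\beta}\big(ns\bar F+\mathbb EL\big)+Cn^{-\kappa}\bar F. \tag{12}$$

**Step 4: the term $L$.** Write $L=L_1+L_2+L_3$, according to the size $k$ of the cluster that rings at time $t_y$.

Let $L_1$ collect the terms with $k<n^{1/(4\beta)}$. By (1) and (10),
$$\mathbb EL_1\le2n^{1/4}s^2\,\Theta_n .$$

Let $L_2$ collect the terms with $n^{1/(4\beta)}\le k<M$. It vanishes unless $n<M^{4\beta}$ and $|\mathscr C_0(t)|\ge M$, and the particles $y$ involved are medium. On $G'$, particle $0$ stays in $\Lambda_{R/10}$ while at level $n$. Since $s^2\le R/2$, these $y$ lie in $\Lambda_R$, and
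$$L_2\le CM^{1+\kappa}\log s\le Cns .$$
Off $G'$ we use $L_2\le s^2(1+Z)$, where $Z$ is the number of moves of particle $0$ at level $n$. This variable is dominated by a Poisson$((2n)^\beta)$ variable, so the Cauchy–Schwarz inequality gives $\mathbb E[L_2;G'^c]\le M^C\eta^2\le\eta$. Altogether, $\mathbb EL_2\le Cns\bar F$.

The remaining terms, which form $L_3$, have $k\ge M$. Let every particle $x$ send the analogous terms $\varphi(X_x(t_y)-y)$ to $y$. A particle $y$ receives at most $\|\varphi\|_1=s^2$, and receives nothing unless $|\mathscr C_y(t)|\ge M$. By mass transport, $\mathbb EL_3\le s^2F(t)\le ns\bar F$.

**Step 5: conclusion.** Insert these bounds in (12) and use (8):
$$\Theta_n\le Cn^{-\kappa}\bar F+Cn^{-1/10}\,\Theta_n .$$
For large $M$ the last term can be absorbed on the left, uniformly in $n\ge M$. All clusters are finite, so the levels $2^jM$, $j\ge0$, account for every cluster of size at least $M$. Summing over them,
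$$I(t):=\int_0^tF(v)\,dv\le CM^{-\kappa}\big(F(t)+\eta\big),\qquad t\le T .$$

With $\lambda=M^\kappa/C\ge1$, this says that $I'\ge\lambda I-\eta$ almost everywhere. So $(I(t)-\eta/\lambda)e^{-\lambda t}$ is nondecreasing on $[0,T]$. Since $I(T)\le1$ and $F$ is nondecreasing,
$$\frac T4\,F(T/2)\le I(3T/4)\le\eta+e^{-\lambda T/4}.$$
Here $\lambda T=M^{\kappa-a}/C$ and $\kappa-a>\kappa/2$. This gives the second inequality in (7), and completes the proof of Theorem 3. $\square$
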